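\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Explicit local Hamiltonian equations of reduced conformal geometrodynamics in extrinsic time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The York-time Hamiltonian of a closed vacuum universe and its equations of motion are expressed through explicit local functions of the conformal metric and its momentum, for all real-analytic data and every non-zero time. The expressions come from a derivative expansion, which is proved to be Borel summable to the exact quantities. The expansion itself can diverge factorially, and for merely smooth data no formula of this kind exists.
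\end{abstract}

\section{Introduction}

General relativity on a closed manifold becomes a system with a true Hamiltonian once the mean curvature of the slices is used as the clock~\cite{York,FM}. This Hamiltonian is the volume of the slice, and it is defined only implicitly, by a nonlinear elliptic equation. Pavlov~\cite{Pavlov} proposed to bypass that equation with a rule of implicit differentiation and arrived at local equations of motion. They still contain the unknown volume density. Moreover, as we shall see, the rule is exact only on slices where the extrinsic curvature has constant norm.

Here both limitations are removed. We generate a sequence of local invariants by differentiation and algebra alone, and we prove that explicit linear combinations of them converge to the exact Hamiltonian and to the exact equations of motion (Theorem~\ref{main}). No elliptic equation, linear or nonlinear, has to be solved. The result holds for every topology and every time $T\neq0$. The data must be real-analytic, and this assumption cannot be replaced by smoothness (Theorem~\ref{sharp}).

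Let $\Sigma$ be a closed connected real-analytic three-manifold. On $\mathbb R\times\Sigma$, in units with $16\pi G=1$, we start from the ADM action
\be
S=\int{\rm d}t\int_\Sigma{\rm d}^3x\left(\pi^{ij}\partial_t\gamma_{ij}-N{\cal H}_\bot-N^i{\cal H}_i\right),
\ee
with the constraints
\be
{\cal H}_\bot=\sqrt\gamma\,\bigl(K_{ij}K^{ij}-K^2-R\bigr),\qquad {\cal H}_i=-2\nabla_j\pi^j_i .
\ee
Here $\gamma_{ij}$ is the spatial metric, $R$ its scalar curvature, $K_{ij}$ the extrinsic curvature and $K$ its trace. All densities are referred to a fixed analytic volume element ${\rm d}^3x$.

\section{Conformal Decomposition}

We use the variables of Ref.~\cite{Pavlov}:
\be
\gamma_{ij}=\phi^4\tilde\gamma_{ij},\quad
\tilde\pi^{ij}=\phi^4\bigl(\pi^{ij}-\tfrac13\gamma^{ij}\pi^l_l\bigr),\quad
{\cal H}=\sqrt\gamma=\phi^6,\quad T=\tfrac43K .
\ee
The kinetic term becomes $\tilde\pi^{ij}\partial_t\tilde\gamma_{ij}+T\partial_t{\cal H}$. In the gauge $T=t$ the momentum constraint reads $\tilde\nabla_j\tilde\pi^{ij}=0$, and the Hamiltonian constraint is the Lichnerowicz--York equation
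\be\label{LY}
\tilde{\cal H}_\bot=f\phi^{-6}+8\phi\tilde\Delta\phi-\tilde R\phi^2-c\phi^6=0,\qquad
f:=\tilde\pi_{ij}\tilde\pi^{ij},\quad c:=\tfrac38T^2 .
\ee
The reduced action and the Hamiltonian are
\be\label{Sred}
S_{\rm red}=\int{\rm d}T\Bigl(\int_\Sigma\tilde\pi^{ij}\partial_T\tilde\gamma_{ij}\,{\rm d}^3x-H\Bigr),\qquad
H=\int_\Sigma{\cal H}\,{\rm d}^3x .
\ee
We take the shift to be zero. A non-zero shift only adds an infinitesimal change of coordinates to the equations below.

The following fact is standard~\cite{Isenberg,Maxwell}. Let $c>0$, and let $f\ge0$ be any smooth function. Then (\ref{LY}) has a positive solution if and only if $f\not\equiv0$ or $\tilde\gamma$ is of negative Yamabe type, and this solution is unique and smooth. From now on $T\ne0$, and the data $(\tilde\gamma,\tilde\pi)$ are assumed to satisfy this solvability condition.

Write $\tilde{\cal H}_\bot=\phi^6(f\phi^{-12}-R-c)$ and vary the conformal factor, $\delta\phi=\phi\psi$. Since $\delta R=-4R\psi-8\Delta\psi$, at a solution we find
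\be\label{P}
\delta\tilde{\cal H}_\bot=-8\phi^6P\psi,\qquad
P:=-\Delta+K_{ij}K^{ij},\qquad K_{ij}K^{ij}=f\phi^{-12}+\tfrac c2 ,
\ee
where $\Delta$ is the Laplacian of $\gamma$. The operator $P$ is symmetric for the measure $\phi^6{\rm d}^3x$, positive and invertible. By the implicit function theorem in Sobolev spaces, $\phi$ depends analytically on the coefficients of (\ref{LY}).

\section{Conformal Hamiltonian Equations of Motion}\label{exact}

Let $N$ be the solution of the lapse equation $PN=\frac34$. Vary the data, and let $\delta'$ denote the variation at fixed $\phi$. The constraint is preserved when $\delta'\tilde{\cal H}_\bot=8\phi^6P\psi$. Hence
\be\label{dH}
\delta H=6\int\phi^6\psi\,{\rm d}^3x=8\int\phi^6\psi\,PN\,{\rm d}^3x=\int N\,\delta'\tilde{\cal H}_\bot\,{\rm d}^3x .
\ee
If only $T$ is varied, the same relation gives $P(\partial_T\ln\phi)=-\frac{3}{32}T$. The lapse is therefore determined by the Hamiltonian density:
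\be\label{N}
N=-\frac8T\,\frac{\partial\ln\phi}{\partial T}\bigg|_{\tilde\gamma,\tilde\pi}.
\ee

In (\ref{dH}) we replace $8N\phi\tilde\Delta\phi$ by $-8\tilde\nabla_i(N\phi)\tilde\nabla^i\phi$. For a traceless $\delta\tilde\gamma_{ij}$ we have $\delta\tilde R=(\tilde\nabla^i\tilde\nabla^j-\tilde R^{ij})\delta\tilde\gamma_{ij}$. The variation of (\ref{Sred}) then gives
\begin{align}
\partial_T\tilde\gamma_{ij}&=2N\phi^{-6}\tilde\pi_{ij},\label{kin}\\
\partial_T\tilde\pi^{ij}&=-2N\phi^{-6}\tilde\pi^{il}\tilde\pi_l{}^j-E^{ij}(N,\phi),\label{dyn}\\
E^{ij}(N,\phi)&:=\bigl[N\phi^2\tilde R^{ij}-\tilde\nabla^i\tilde\nabla^j(N\phi^2)+8\tilde\nabla^{(i}(N\phi)\tilde\nabla^{j)}\phi\bigr]^{\rm TF}.\nonumber
\end{align}
Here TF denotes the traceless part. The trace of (\ref{dyn}) is fixed by $\partial_T(\tilde\gamma_{ij}\tilde\pi^{ij})=0$. These are the usual constant mean curvature equations~\cite{CBY,FM}.

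The rule of Ref.~\cite{Pavlov} amounts to using $-1/(\delta\tilde H_\bot/\delta{\cal H})$ in place of $N$ in (\ref{dH}), where $\tilde H_\bot=\int\tilde{\cal H}_\bot{\rm d}^3x$. By (\ref{P}) this function is
\be\label{Nloc}
N_{\rm loc}=\frac{3}{4K_{ij}K^{ij}} .
\ee
It satisfies the lapse equation if and only if $\Delta N_{\rm loc}=0$, that is, if and only if $K_{ij}K^{ij}$ is constant. The discrepancy arises because $\delta{\cal H}(x)$ depends on the variation of the data at every point of $\Sigma$.

It remains to find $\phi$ and $N$ explicitly.

\section{Local Expansion}\label{local}

Fix a constant $\eta\ge0$, independent of $T$, such that $f+\eta>0$ on $\Sigma$. If $\tilde\pi$ has no zeros, the natural choice is $\eta=0$. Put
\be
a:=(f+\eta)^{1/2},\qquad \hat g:=a^{2/3}\tilde\gamma,\qquad \theta:=\eta/a^2,\qquad \phi=c^{-1/12}a^{1/6}u .
\ee
Let $\rho:=\hat R/8$, and let $L:=-\hat\Delta+\rho$ be the conformal Laplacian of $\hat g$. Since $\gamma=c^{-1/3}u^4\hat g$, equation (\ref{LY}) becomes
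\be\label{family}
Lu+z\theta u^{-7}+k^2F(u)=0,\qquad F(u):=\tfrac1{12}(u^5-u^{-7}),
\ee
at the parameter values
\be
k=k_T:=\bigl(\tfrac32\bigr)^{1/2}c^{1/3},\qquad z=z_T:=k_T^2/12 .
\ee
Note that $k_T$ is a constant multiple of $|T|^{2/3}$, and that $z$ drops out when $\eta=0$.

We treat $k$ and $z$ as independent parameters. For $z=z_T$ and real $k>k_T$, equation (\ref{family}) is again of the type (\ref{LY}), with a strictly positive function in place of $f$. It therefore has a unique positive solution for every $k\ge k_T$. By the implicit function theorem, this solution extends holomorphically in $(k,z)$, with values in any Sobolev space, to a complex neighbourhood of $[k_T,\infty)\times\{z_T\}$.

Define
\be
w:=(k\partial_k+2z\partial_z)u,\qquad \nu:=1-4w/u .
\ee
At $(k_T,z_T)$, formula (\ref{N}) says that $N=\nu/(2c)$. Consequently
\begin{align}
{\cal H}&=c^{-1/2}\,a\,u^6,\qquad H=c^{-1/2}\int a\,u^6\,{\rm d}^3x,\label{Hu}\\
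\partial_T\tilde\gamma_{ij}&=c^{-1/2}\,\frac{\nu}{a u^6}\,\tilde\pi_{ij},\label{kinu}\\
\partial_T\tilde\pi^{ij}&=-c^{-1/2}\Bigl[\frac{\nu}{a u^6}\,\tilde\pi^{il}\tilde\pi_l{}^j+\frac{3}{4k^2}E^{ij}(\nu,a^{1/6}u)\Bigr].\label{dynu}
\end{align}
{\it In what follows, $U$ denotes $u$, $\nu$, or the coefficient of $c^{-1/2}$ in any of (\ref{Hu})--(\ref{dynu})}, regarded as a function of $k$ at $z=z_T$. Each such $U$ has the form $\Psi(u,w,k^{-2})$. Here $\Psi$ is a polynomial in $u$, $u^{-1}$, $w$, $k^{-2}$ and their spatial derivatives up to second order, or the integral of such a polynomial.

Set $\varepsilon:=k^{-2}$. Since $F(1+v)=v-\frac32v^2+\frac{47}6v^3-\dots$, equation (\ref{family}) has a unique formal solution $u=1+\sum_{n\ge1}u_n\varepsilon^n$. It is given by
\be\label{rec}
u_n=-[\varepsilon^{n-1}]\bigl(Lu+z\theta u^{-7}\bigr)-[\varepsilon^n]\bigl(F(u)-u+1\bigr),
\ee
where $[\varepsilon^n]$ extracts a coefficient. The right-hand side involves only $u_1,\dots,u_{n-1}$. Thus $u_n$ is a polynomial in $z\theta$, $\rho$ and their covariant derivatives, and $w_n=2(z\partial_z-n)u_n$. Substitution into $\Psi$ gives the formal series
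\be\label{series}
U\sim\sum_{n\ge0}U_nk^{-2n}.
\ee
Each $U_n$ is an explicit local expression in the data, or the integral of one.

For $\eta=0$ the recursion gives
\[
u_1=-\rho,\qquad u_2=\tfrac52\rho^2-\hat\Delta\rho,\qquad u_3=-Lu_2+3u_1u_2-\tfrac{47}6u_1^3 .
\]
With ${\rm d}\hat v=a\,{\rm d}^3x$ the volume element of $\hat g$, we obtain
\begin{align}
H&\sim c^{-1/2}\int\Bigl(1-\frac{6\rho}{k^2}+\frac{30\rho^2}{k^4}-\frac{108\rho^3+54|\hat\nabla\rho|^2}{k^6}+\dots\Bigr){\rm d}\hat v,\label{first}\\
\nu&\sim1-\frac{8\rho}{k^2}+\frac{32\rho^2-16\hat\Delta\rho}{k^4}+\dots\label{firstnu}
\end{align}
The first correction to $H$ is the Einstein--Hilbert functional of $\hat g$. For comparison, $2cN_{\rm loc}=3/(1+2u^{-12})$ has the expansion (\ref{firstnu}) with $8\hat\Delta\rho$ in place of $16\hat\Delta\rho$. So (\ref{Nloc}) reproduces the first two terms and in general fails at the third.

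For $\eta=0$ the expansion also respects the canonical structure. The derivation of (\ref{dH})--(\ref{dyn}) uses only differentiation of the constraint and integration by parts, so it holds for formal series. Hence the $n$-th terms of (\ref{kinu}) and (\ref{dynu}) form the Hamiltonian vector field of the $n$-th term of (\ref{first}). That term depends only on the Riemannian manifold $(\Sigma,\hat g)$. It is therefore invariant under diffeomorphisms and under conformal rescalings of the data.

\section{Summation of the Expansion}\label{sum}

Let the data be real-analytic. Fix an integer $s\ge2$, and let $W^s$ be the complex Sobolev space with the norm $\|v\|=\|(1-\hat\Delta)^{s/2}v\|_{L^2}$. It is an algebra and embeds in $C^{s-2}$. The constants below may depend on the data, on $\eta$ and on $s$. They depend on $T$ only through $z_T$, and hence not at all when $\eta=0$. They never depend on $k$ or on the order $M$.

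Our first aim is to show that each $U$ is holomorphic in a half-plane $\re k>k_0\ge1$ and satisfies there
\be\label{G}
\Bigl\|U(k)-\sum_{n<M}U_nk^{-2n}\Bigr\|\le C\Bigl(\frac{AM}{|k|}\Bigr)^{2M},\qquad M=1,2,\dots
\ee
The bound must be uniform in the whole half-plane. Letting $k\to\infty$ shows that it implies $\|U_n\|\le C(An)^{2n}$. We use the following criterion.

\begin{lemma}\label{crit}
Let $U$ be a bounded holomorphic function on $\re k>k_0$ with values in a Banach space. Suppose that there is $\kappa>0$ such that for every $M\ge1$ there is a function $V_M(\varepsilon)$ with these properties:

(i) $V_M$ is holomorphic and bounded by $C$ in $|\varepsilon|<\kappa/M^2$, and its Taylor coefficients up to order $M$ are $U_0,\dots,U_M$;

(ii) $\|U(k)-V_M(k^{-2})\|\le C(AM/|k|)^{2M}$ whenever $\re k>k_0$ and $q:=M^2/(\kappa|k|^2)\le\frac12$.

\noindent Then (\ref{G}) holds, with new constants.
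\end{lemma}

\noindent{\it Proof.} Cauchy's estimate for $V_n$ gives $\|U_n\|\le C(n^2/\kappa)^n$ for $n\ge1$. If $q\le\frac12$, the Taylor remainder of $V_M$ after order $M-1$ is at most $2Cq^M$, and (ii) gives the claim. If $q>\frac12$, the left side of (\ref{G}) is at most $C'(1+\sum_{n<M}q^n)\le C'(M+1)(2q)^M\le C'(4q)^M$. $\square$

\paragraph{The solution for complex $k$.}
Let $|z-z_T|<2$, and put
\[
v=u-1,\qquad D(v)=\rho(1+v)+z\theta(1+v)^{-7},\qquad Q(v)=F(1+v)-v .
\]
Then (\ref{family}) is the fixed point equation
\be
v={\cal T}v:=-(k^2-\hat\Delta)^{-1}\bigl(D(v)+k^2Q(v)\bigr).
\ee
For real $\lambda$ and $\re k>0$, one of the numbers $|k\pm i\lambda|$ is at least $|k|$ and the other is at least $\re k$. The spectral theorem therefore gives
\be\label{res}
\|(k^2-\hat\Delta)^{-1}\|_{W^s\to W^s}\le\frac1{|k|\re k}.
\ee
On a small ball about zero in $W^s$, the map $D$ is bounded and Lipschitz, and
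\[
\|Q(v)-Q(v')\|\le C\max(\|v\|,\|v'\|)\,\|v-v'\| .
\]

Consider the ball ${\cal B}_k=\{\|v\|\le\beta\re k/|k|\}$. By (\ref{res}), the Lipschitz constant of ${\cal T}$ on ${\cal B}_k$ is at most $C/(|k|\re k)+C\beta$, and $\|{\cal T}0\|\le C/(|k|\re k)$. Choose first $\beta$ small and then $k_0$ large. For $\re k>k_0$, the map ${\cal T}$ then sends ${\cal B}_k$ into itself with Lipschitz constant at most $\frac12$.

The fixed point is the uniform limit of the iterates ${\cal T}^n0$, so it is bounded and holomorphic in $(k,z)$. For real parameters it gives a real positive $u$. By uniqueness, it continues the solution of Section~\ref{local}.

We also need a stability estimate. Put
\[
{\cal L}(V)=LV+z\theta V^{-7},\qquad \Phi(V)=\varepsilon{\cal L}(V)+F(V).
\]
If $V$ is smooth and $V-1\in{\cal B}_k$, then $(V-1)-{\cal T}(V-1)=k^2(k^2-\hat\Delta)^{-1}\Phi(V)$. The contraction property and (\ref{res}) give
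\be\label{stab}
\|u-V\|\le2|k|\,\|\Phi(V)\| .
\ee

\paragraph{Local approximate solutions.}
Let $G$ be the local inverse of $F$ with $G(0)=1$. Choose $\zeta_0>0$ such that $G$ is holomorphic and $|G-1|\le\frac12$ for $|\zeta|\le\zeta_0$. Define
\be\label{iter}
V^{(0)}=1,\qquad V^{(j+1)}=G\bigl(-\varepsilon{\cal L}(V^{(j)})\bigr).
\ee
By induction, $V^{(j+1)}-V^{(j)}=O(\varepsilon^{j+1})$. So $V^{(j)}$ agrees with the formal solution up to order $j$.

Take finitely many analytic charts, and in each of them concentric complex polydiscs $\Omega_r$ of radius $r\le2r_0$. Choose them so that $\theta$ and the coefficients of $L$ are holomorphic and bounded on $\Omega_{2r_0}$, and so that the real points of the $\Omega_{r_0/2}$ cover $\Sigma$. This is the only use of the analyticity of the data.

Fix $M$ and let $r_j=r_0(2-j/M)$ for $0\le j\le M$. If $|V^{(j)}-1|\le\frac12$ on $\Omega_{r_j}$, Cauchy's estimates give $|{\cal L}(V^{(j)})|\le CM^2$ on $\Omega_{r_{j+1}}$. For $|\varepsilon|<\kappa/M^2$ with $\kappa=\zeta_0/C$, the next iterate is then defined and satisfies the same bound on $\Omega_{r_{j+1}}$. Hence $V_M:=V^{(M)}$ and $V^{(M-1)}$ are holomorphic in this disc of $\varepsilon$ and lie within $\frac12$ of $1$ on $\Omega_{r_0}$. In particular they are bounded in $W^{s+2}$, uniformly in $M$. This proves (i) of Lemma~\ref{crit}, and with it $\|u_n\|\le C(n^2/\kappa)^n$.

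By (\ref{iter}),
\[
\Phi(V_M)=\varepsilon\bigl({\cal L}(V^{(M)})-{\cal L}(V^{(M-1)})\bigr).
\]
The bracket is bounded in the disc and vanishes to order $M$ at $\varepsilon=0$. The Schwarz lemma gives $\|\Phi(V_M)\|\le C|\varepsilon|q^M$. For $q\le\frac12$ we also have
\[
\|V_M-1\|\le C\sum_{n=1}^M\Bigl(\frac{n^2|\varepsilon|}{\kappa}\Bigr)^n+2Cq^{M+1}
\le\frac{C|\varepsilon|}{\kappa}\Bigl(\sum_{n\ge1}\frac{n^2}{2^{n-1}}+\frac{2M^2}{2^M}\Bigr)\le\frac{C'}{|k|^2}.
\]
After $k_0$ is increased, this puts $V_M-1$ in ${\cal B}_k$ for all $M$ with $q\le\frac12$. Now (\ref{stab}) gives $\|u-V_M\|\le Cq^M$, which is (ii). Thus $u$ satisfies (\ref{G}), uniformly in $z$.

\paragraph{The other quantities.}
Cauchy's formula on $|z-z_T|=1$ gives (\ref{G}) for $z\partial_zu$. Next, apply (\ref{G}) with $M+1$ in place of $M$, and use Cauchy's formula on a unit circle about $k$. For $\re k>k_0+1$ this gives
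\[
\Bigl\|k\partial_k\Bigl(u-\sum_{n\le M}u_nk^{-2n}\Bigr)\Bigr\|\le C|k|\Bigl(\frac{2A(M+1)}{|k|}\Bigr)^{2M+2}\le C'\Bigl(\frac{8AM}{|k|}\Bigr)^{2M}.
\]
The term $n=M$ of the sum obeys a bound of the same form. So $w$ satisfies (\ref{G}).

Since $s$ was arbitrary, $Y=(u,w,k^{-2})$ satisfies (\ref{G}) in $W^{s+2}\times W^{s+2}\times\mathbb C$, with $Y_0=(1,0,0)$. On a small ball about $Y_0$ the map $\Psi$ is holomorphic, bounded and Lipschitz, with values in $W^s$ or $\mathbb C$. For large $k_0$, the point $Y(k)$ lies in this ball.

Let $Y^{(M)}=\sum_{n\le M}Y_n\varepsilon^n$. For $|\varepsilon|<\kappa/M^2$ we have $\|Y^{(M)}-Y_0\|\le C\sum_{n\ge1}(A^2\kappa)^n$. So $Y^{(M)}$ also lies in the ball if $\kappa$ is small. Lemma~\ref{crit} applies with $V_M=\Psi(Y^{(M)})$, and (\ref{G}) follows for every $U$.

\paragraph{The Borel transform.}
We now follow the proof of Nevanlinna's theorem~\cite{Nev,Sokal}. Fix $k_1>k_0$ and put
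\be\label{B}
B(\xi)=\frac1{2\pi i}\int_{\re p=k_1}e^{p\xi}\bigl(U(p)-U_0\bigr){\rm d}p,\qquad\xi\ge0 .
\ee
Since $U-U_0=O(|p|^{-2})$, the integral converges absolutely and does not depend on $k_1$. Fubini's theorem and Cauchy's formula give
\be\label{Lap}
U(k)=U_0+\int_0^\infty e^{-k\xi}B(\xi)\,{\rm d}\xi,\qquad\re k>k_1 .
\ee
Let ${\cal R}_M$ be the remainder in (\ref{G}). Then
\[
B(\xi)=\sum_{1\le n<M}\frac{U_n\xi^{2n-1}}{(2n-1)!}+\frac1{2\pi i}\int_{\re p=k_1}e^{p\xi}{\cal R}_M(p)\,{\rm d}p .
\]
The last integral can be differentiated $2M-2$ times. Closing the contour to the right shows that it vanishes at $\xi=0$ together with these derivatives.

To bound $B^{(m)}$, take $M=\lceil m/2\rceil+1$. The $m$-th derivative of the polynomial is then $0$ or $U_{M-1}$, and we get
\[
\|B^{(m)}(\xi)\|\le C(AM)^{2M}e^{k_1\xi}\le C'd^{-m}m!\,e^{k_1\xi}
\]
for some $d>0$. Hence $B$ is holomorphic within distance $d$ of $[0,\infty)$, and $\|B\|\le Ce^{k_1\re\xi}$ within distance $d/2$. Near the origin,
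\be\label{BT}
B(\xi)=\sum_{n\ge1}\frac{U_n\xi^{2n-1}}{(2n-1)!}.
\ee

Let $\omega\ge\omega_0:=\max(4/d,2k_1)$. The function $\xi=-\omega^{-1}\ln(1-\zeta)$ maps the unit disc into the half-strip $|\operatorname{Im}\xi|<\pi/(2\omega)$, $\re\xi>-\omega^{-1}\ln2$. This half-strip lies within distance $d/2$ of $[0,\infty)$. In the disc we therefore have $\|B\|\le C|1-\zeta|^{-1/2}$. This bound is uniformly integrable on the circles $|\zeta|=r<1$, so the Taylor coefficients $b_m$ of $B$ in $\zeta$ are bounded. By (\ref{BT}),
\be\label{bm}
B(\xi)=\sum_{m\ge1}b_m(1-e^{-\omega\xi})^m,\qquad
b_m=\frac1{m!}\sum_{1\le2n-1\le m}\genfrac{[}{]}{0pt}{}{m}{2n-1}\,\omega^{1-2n}U_n ,
\ee
where the brackets are the unsigned Stirling numbers of the first kind. For $\xi\ge0$ the series of norms is at most $Ce^{\omega\xi}$. So for $k>\omega$ we may integrate (\ref{Lap}) term by term, using
\be\label{beta}
\int_0^\infty e^{-k\xi}(1-e^{-\omega\xi})^m{\rm d}\xi=\frac{m!\,\omega^m}{k(k+\omega)\cdots(k+m\omega)} .
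\ee

\paragraph{Arbitrary time.}
The physical value $k_T$ need not exceed $\omega$. To reach it we insert Lindel\"of's factor. For $0<\delta\le1$ the function
\[
I_\delta(y)=\int_0^\infty e^{-y\xi-\delta\xi\ln\xi}\,{\rm d}\xi
\]
is entire. Let $|\arg y|\le\pi-2\alpha$ with $\alpha>0$, and rotate the path to the ray $\arg\xi=\vartheta:=-\frac12\arg y$. The rotation is allowed because
\[
\re(\xi\ln\xi)=|\xi|(\cos\vartheta\ln|\xi|-\vartheta\sin\vartheta)
\]
grows faster than linearly in the sector $|\vartheta|\le\pi/2-\alpha$. This expression is also bounded below in the sector. On the new ray the integrand is therefore at most $C_\alpha e^{-|y||\xi|\sin\alpha}$. It follows that $|I_\delta(y)|\le C_\alpha'/|y|$ and that $I_\delta(y)\to1/y$ as $\delta\to0$.

Take the line in (\ref{B}) to be $\re p=k_2>\max(k_1,k_T)$. By Fubini's theorem,
\be\label{reg}
\int_0^\infty e^{-k_T\xi-\delta\xi\ln\xi}B(\xi)\,{\rm d}\xi=\frac1{2\pi i}\int_{\re p=k_2}\bigl(U(p)-U_0\bigr)I_\delta(k_T-p)\,{\rm d}p .
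\ee
By Section~\ref{local}, $U$ is holomorphic near the segment $[k_T,k_2]$. For small $r>0$ we may therefore replace the part $|\operatorname{Im}p|\le r$ of the line by the other three sides of the rectangle with corners $k_2\pm ir$ and $k_T-r\pm ir$. On the new contour $\Gamma$ we have $|k_T-p|\ge r$ and $|\arg(k_T-p)|\le\pi-2\alpha$ for some $\alpha>0$. By dominated convergence, (\ref{reg}) tends to
\[
\frac1{2\pi i}\int_\Gamma\frac{U(p)-U_0}{k_T-p}\,{\rm d}p=U(k_T)-U_0 ,
\]
where the contour has been closed to the right. For fixed $\delta>0$, the series (\ref{bm}) can be integrated term by term on the left side of (\ref{reg}).

Finally, the choice $M=\lfloor k/(eA)\rfloor$ makes the right side of (\ref{G}) at most $Ce^{-2M}$. We have proved the following result.

\begin{theorem}\label{main}
Let $T\ne0$, and let $(\tilde\gamma,\tilde\pi)$ be real-analytic data on $\Sigma$ for which (\ref{LY}) has a positive solution. Let $c^{-1/2}U$ be the Hamiltonian, its density, or the right-hand side of either equation of motion (\ref{kin}), (\ref{dyn}). Let $U_n$ be the local expressions generated by (\ref{rec}), and let $b_m$ be their finite combinations (\ref{bm}). For every $s\ge2$ there is $\omega_0$ such that the following hold in $W^s$ for all $\omega\ge\omega_0$.

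(a) The exact value of $U$ is
\be\label{final}
U=U_0+\lim_{\delta\downarrow0}\sum_{m\ge1}b_m\int_0^\infty e^{-k_T\xi-\delta\xi\ln\xi}(1-e^{-\omega\xi})^m\,{\rm d}\xi .
\ee

Suppose in addition that $\tilde\pi$ has no zeros, and take $\eta=0$. Then $U_n$ and $\omega_0$ do not depend on $T$, and:

(b) If $k_T>\omega$, then $U$ is the sum of the absolutely convergent series of local terms
\be
U=U_0+\sum_{m\ge1}\frac{m!\,\omega^m\,b_m}{k_T(k_T+\omega)\cdots(k_T+m\omega)} .
\ee

(c) There are constants $C,\beta_1,\beta_2>0$ such that, for large $|T|$, the first $\lfloor\beta_1|T|^{2/3}\rfloor$ terms of (\ref{series}) give $U$ with an error at most $C\exp(-\beta_2|T|^{2/3})$.

(d) At a fixed order of truncation, the equations of motion in (b) and (c) are the Hamiltonian equations of the correspondingly truncated $H$. This truncated Hamiltonian is local, diffeomorphism invariant and conformally invariant.

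The formulas (a)--(c) also hold for $U=\nu=2cN$.
\end{theorem}

\section{Necessity of Analyticity and of Resummation}

Take the flat metric $\tilde\gamma$ on $(\mathbb R/2\pi\mathbb Z)^3$, and let
\be\label{torus}
\tilde\pi=2^{-1/2}e^{6h(x)}\operatorname{diag}(0,1,-1),\qquad x=x^1 .
\ee
This tensor is transverse and traceless for every function $h$, and it has no zeros. With $\eta=0$ we have $\hat g=e^{4h}\tilde\gamma$, and $y=e^hu$ solves
\[
-y''+\tfrac{k^2}{12}\bigl(y^5-e^{12h}y^{-7}\bigr)=0 .
\]
The Hamiltonian is $(2\pi)^3c^{-1/2}J(h)$, where $J(h)=\langle y^6\rangle$ is the mean over the circle.

Expand $y=1+y_1+y_2+\dots$ in powers of $h=\sum h_je^{ijx}$. The Fourier coefficients of $y_1$ are $\mu_jh_j$, where $\mu_j=(1+j^2/k^2)^{-1}$. The mean of the second-order equation gives $\langle y_2\rangle=\langle6h^2-7hy_1+\frac32y_1^2\rangle$. Hence the quadratic part of $J$ is
\be\label{quad}
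\langle6y_2+15y_1^2\rangle=\sum_j\bigl(36-42\mu_j+24\mu_j^2\bigr)|h_j|^2 .
\ee

Call a functional local if it is the integral of a function of the data and finitely many of their derivatives. Every local functional satisfies
\[
J(g_1+g_2)-J(g_1)-J(g_2)+J(0)=0
\]
for smooth $g_1$, $g_2$ with disjoint supports. This identity passes to pointwise limits, including iterated ones. If it held for our $J$, the kernel of the form (\ref{quad}) would be supported on the diagonal, and the multiplier would be a polynomial in $j$. But the multiplier equals $18$ at $j=0$ and tends to $36$ as $j\to\infty$. So the identity fails.

Next consider the coefficients $J_n$ of $J$ on the Banach space ${\cal A}$ of real analytic functions with $\|h\|=\sum|h_j|e^{|j|}<\infty$. Here $L=-e^{-5h}\partial_x^2e^h$. By (\ref{rec}),
\[
J_n(h)=\bigl\langle e^{(6-4n)h}p_n(h',h'',\dots)\bigr\rangle ,
\]
where every monomial of the polynomial $p_n$ contains $2n$ derivatives in total. It follows that
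\[
\Pi(j):=D^2J_n(h)[e^{ijx},e^{-ijx}]
\]
is a polynomial in $j$ of degree at most $2n$. Its leading coefficient $\ell$ comes from the terms in which all derivatives fall on the two variations. So $\ell$ equals $\langle e^{(6-4n)h}\rangle$ times its value at $h=0$. The computation (\ref{quad}) is also valid for formal series in $k^{-2}$, and it gives, for $n\ge1$,
\[
\ell=2(-1)^n(24n-18)\,\langle e^{(6-4n)h}\rangle .
\]

The $2n$-th finite difference of $\Pi$ is $\ell\,(2n)!$. Therefore $|\Pi(j)|\ge4^{-n}|\ell|(2n)!$ for some integer $j$ with $0\le j\le2n$. Moreover, $\Pi(j)$ is the sum of the second derivatives of $J_n$ along $\cos jx$ and $\sin jx$, and these functions have norm at most $e^{2n}$. Thus for every $h\in{\cal A}$ there is $\lambda>0$ such that
\be\label{lower}
\sup_{\|g\|\le1}|D^2J_n(h)[g,g]|\ge\lambda^n(2n)!\,,\qquad n\ge1 .
\ee

Suppose that, for some $0<\sigma<2$, we had $|J_n|\le C(n!)^\sigma$ for all $n$ on a ball of radius $r$ about $h$. The estimates for (\ref{iter}) use only bounds on the holomorphic coefficients of $L$. Applied to $V_n^6$, they give $|J_n(h+\zeta rg)|\le C^n(n!)^2$ for complex $|\zeta|<1$ and real $g$ with $\|g\|\le1$.

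Apply the two-constants theorem in the upper and lower half-discs. For any $\varpi\in(0,1)$ it gives
\[
|J_n(h+\zeta rg)|\le C^n(n!)^{(1-\varpi)\sigma+2\varpi}
\]
on a disc about $\zeta=0$ whose radius depends only on $\varpi$. The exponent is less than $2$, so Cauchy's estimate for the second derivative contradicts (\ref{lower}). The closed sets $\{h:|J_n(h)|\le C(n!)^\sigma\mbox{ for all }n\}$ therefore have empty interior. Baire's theorem, applied with integer $C$ and rational $\sigma$, completes the proof of the following statement.

\begin{theorem}\label{sharp}
Consider the data (\ref{torus}).

(a) For no $T\neq0$ is the Hamiltonian, as a function of smooth $h$, a pointwise limit, or an iterated pointwise limit, of local functionals.

(b) For a residual set of $h\in{\cal A}$ one has $\sup_n|J_n(h)|/(n!)^\sigma=\infty$ for every $\sigma<2$. For such data the series (\ref{first}) diverges for every $T$, and the exponent in the bound $|J_n|\le C^n(n!)^2$ cannot be lowered.
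\end{theorem}

\section{Conclusion and Discussion}

On analytic data, the reduced equations (\ref{kinu}), (\ref{dynu}) with the values (\ref{final}) are exact. They contain neither a Lagrange multiplier nor an implicitly defined function. The same proof covers a cosmological constant, with $c=\frac38T^2-2\Lambda>0$ and $N=-6\,\partial_c\ln\phi=\nu/(2c)$. Our statements concern the Hamiltonian and its vector field at a given point of phase space. We do not claim that the truncated equations, which contain high derivatives, have a well-posed Cauchy problem.

The reduction in York's time and the equations of Section~\ref{exact} are known from Refs.~\cite{York,CBY,FM}. The closest earlier work on an explicit Hamiltonian is the formal derivative expansion of the Lichnerowicz--York equation about an algebraic solution in Ref.~\cite{Kos}; see also Ref.~\cite{FAQ}. Truncations of that expansion beyond the first order are not conformally invariant, and the metric $\hat g$ removes this difficulty. Formal large-volume expansions were obtained in Ref.~\cite{Budd} for $2+1$ dimensions and in Ref.~\cite{GGKM} for $3+1$ dimensions, where the higher terms are nonlocal. The leading term of (\ref{first}) is the familiar strong-coupling limit~\cite{Isham}. We know of no earlier proof that a local expansion of the York Hamiltonian determines it.

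The summation tools are classical. The passage from (\ref{G}) to the Borel sum and to factorial series goes back to Watson and Nevanlinna~\cite{Nev,Sokal,DR}. The regulator is Lindel\"of's~\cite{Hardy}, and extensions of Borel summation beyond its usual domain are discussed in Ref.~\cite{Moroz}. Iteration on shrinking complex domains is a device from averaging theory~\cite{Nei}. Summability has been studied for singular perturbation problems in Refs.~\cite{Nik,KM}, for nonlinear evolution equations in Ref.~\cite{CT}, and for the gradient expansion of linear kinetic theory in Ref.~\cite{Koo}. The contribution of the present paper is the uniform estimate (\ref{G}) for the gravitational constraint on a closed manifold, together with its consequences in Theorem~\ref{main} and the obstructions in Theorem~\ref{sharp}.

\end{document}
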